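\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}

\title[Transvections of free metabelian Lie algebras]{Transvections and tame automorphisms of free metabelian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n$ be the free metabelian Lie algebra of rank $n$ over a field $K$, where either $n\geq 5$, or $n=4$ and $\operatorname{char}K\neq 3$. Umirbaev proved that its Chein automorphisms of lower degree $\geq 4$ and its exponential automorphisms of lower degree $\geq 5$ are tame. We give a short proof, in which one coordinate-free lemma on transvections replaces the case analysis. As a supplement, we shorten the proof of his theorem on almost tame automorphisms and lower the bound for exponential automorphisms from $5$ to $4$.
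\end{abstract}

\maketitle

\noindent {\bf Mathematics Subject Classification (2020):} 17B40, 17B01, 17B30.

\noindent {\bf Key words:} Free metabelian Lie algebra, tame automorphism, transvection.

\tableofcontents

\section{Introduction}

By the classical theorem of Jung and van der Kulk \cite{Jung,Kulk}, a polynomial algebra in two variables over a field has only tame automorphisms. In 1964 Cohn \cite{Cohn} obtained the same conclusion for free Lie algebras of any finite rank. For free metabelian groups the answer depends on the rank. Chein \cite{Chein} found a wild automorphism in rank $3$, whereas Bachmuth and Mochizuki \cite{BM} and Roman'kov \cite{Rom} showed that there are none in rank $\geq 4$.

Let $M_n$ be the free metabelian Lie algebra over a field $K$ with free generators $x_1,\ldots,x_n$. In 1992 Drensky \cite{Dr} found a wild exponential automorphism of $M_3$. Suppose now that
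\begin{equation}\label{hyp}
n\geq 5,\qquad\text{or}\qquad n=4\ \text{ and }\ \operatorname{char}K\neq 3.
\end{equation}
In 2015 Nauryzbaev \cite{Na} showed that the tame automorphism group is then generated by the linear automorphisms and one quadratic automorphism. Under the same condition Umirbaev \cite[Theorems 1 and 2]{UI} established the tameness of all Chein automorphisms of lower degree $\geq 4$ and of all exponential automorphisms of lower degree $\geq 5$. The sequel \cite{UII} builds on \cite{UI} to prove that $M_n$ has only almost tame automorphisms for $n\geq 4$. According to the recent preprint \cite{UIII}, the Chein automorphism $x_1\mapsto x_1+[[x_2,x_3],x_1]$ is wild, so the bound $4$ is the best possible.

We give a simpler, self-contained proof of the two tameness theorems. The proof in \cite{UI} divides monomials into three cases, subdivides the second, and passes between the cases by computing conjugates under linear automorphisms. Exponential automorphisms need another lemma with cases of its own. We write all these automorphisms as transvections and state the key step, Lemma \ref{key}, without reference to a basis. The theorem on Chein automorphisms then follows from the single linear identity (\ref{split}). The two proofs together use two commutators, both given by the same formula, and no conjugate has to be computed.

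Several ingredients come from earlier work. Our two commutators are versions of those in Case 1 of Theorem 1 and in Lemma 4 of \cite{UI}. The linear substitutions used in Cases 2 and 3 and in Lemma 4 of that paper lie behind the end of Lemma \ref{key}, the identity (\ref{split}) and the reduction in Theorem \ref{t2}, respectively. We obtain the factor $3$ by the classical argument for $2$-Engel Lie algebras (see \cite{Hi}). The rules for transvections are the familiar rules for matrices $I+uv$ with $vu=0$, used by Suslin \cite{Su} and applied to Jacobian matrices in \cite{BM,UII}.

Section 2 fixes the terminology. Section 3 introduces transvections and describes Chein automorphisms. The tameness theorems are proved in Section 4. Section 5 is a supplement: it treats the remaining theorem of \cite{UI} by the same means and shows that exponential automorphisms of lower degree $4$ are tame too.

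\section{Automorphisms of $M_n$}

Let $V$ be the span of $x_1,\ldots,x_n$ and put $M_n'=[M_n,M_n]$. Let $U=K[y_1,\ldots,y_n]$ and let $\Delta$ be the ideal $(y_1,\ldots,y_n)$ of $U$. For $f\in M_n$ we write $\bar f\in U$ for the linear part of $f$ with each $x_i$ replaced by $y_i$. Since $M_n'$ is abelian, the rule $m\bar f=[m,f]$ makes it a $U$-module. This module is generated by the $[x_i,x_j]$, and the Jacobi identity reads
\begin{equation}\label{jac}
[u,v]\bar z+[v,z]\bar u+[z,u]\bar v=0.
\end{equation}

The endomorphism $x_i\mapsto f_i$ is written $(f_1,\ldots,f_n)$. Maps are composed from right to left, and $[\phi,\psi]=\phi\psi\phi^{-1}\psi^{-1}$. A {\em Chein automorphism} is an automorphism that fixes all generators except possibly one, say $x_i$. It is {\em elementary} if it sends $x_i$ to $\alpha x_i+f$, where $0\neq\alpha\in K$ and $f$ lies in the subalgebra generated by the other variables. Products of elementary automorphisms are {\em tame}, and products of Chein automorphisms are {\em almost tame}. The {\em exponential} automorphisms are the maps $\exp(\ad m)\colon f\mapsto f+[m,f]$ with $m\in M_n'$. The {\em lower degree} of $(f_1,\ldots,f_n)$ is the least $d\geq 2$ for which some $f_i$ has a nonzero homogeneous component of degree $d$, or $\infty$ if there is no such $d$.

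Every basis of $V$ generates $M_n$ freely. Changing the basis conjugates the sets of elementary and Chein automorphisms by a linear automorphism, and linear automorphisms are tame. Hence {\em tameness and almost tameness may be checked in any basis of $V$}. After a change of basis we again call the basis $x_1,\ldots,x_n$ and put $y_i=\bar x_i$.

\section{Transvections and Chein automorphisms}

By a {\em derivation} we mean a linear map $\xi\colon M_n\to U$ such that
\begin{equation}\label{der}
\xi([f,g])=\xi(f)\bar g-\xi(g)\bar f.
\end{equation}
Such a map is $U$-linear on $M_n'$ and is determined by the values $c_i=\xi(x_i)$. These values may be chosen freely. Indeed, $U\oplus U$ is a metabelian Lie algebra under $[(a,s),(b,t)]=(0,sb-ta)$, and the homomorphism $x_i\mapsto(y_i,c_i)$ has the form $f\mapsto(\bar f,\xi(f))$ with $\xi$ as required.

In particular, every linear functional $V\to K$ extends to a derivation, which we call {\em constant}. The basis dual to $x_1,\ldots,x_n$ gives the Fox derivatives $\p_1,\ldots,\p_n$. The map $\e(f)=\bar f$ is also a derivation, and $\e=y_1\p_1+\cdots+y_n\p_n$ in every basis.

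For $m\in M_n'$ let $m\xi$ denote the map $f\mapsto m\,\xi(f)$. By (\ref{der}),
\[
[f+m\,\xi(f),\,g+m\,\xi(g)]=[f,g]+m\,\xi([f,g]),
\]
so $1+m\xi$ is an endomorphism of $M_n$. For example,
\[
1+m\p_1=(x_1+m,x_2,\ldots,x_n),\qquad 1+m\e=\exp(\ad m).
\]
We have $(ma)\xi=m(a\xi)$ for $a\in U$, and
\begin{equation}\label{prod}
(m\xi)(m'\xi')=m\,\xi(m')\,\xi'.
\end{equation}
Thus, if $\xi(m)=0$, then $1+m\xi$ is an automorphism with inverse $1-m\xi$. We call it a {\em transvection}.

\begin{lemma}\label{rules}
$(a)$ If $\xi_i(m_j)=0$ for all $i,j$, then $1+\sum_i m_i\xi_i=\prod_i(1+m_i\xi_i)$.

$(b)$ If $\xi(m)=\xi'(m')=\xi'(m)=0$, then $[1+m\xi,\,1+m'\xi']=1+m\,\xi(m')\,\xi'$.
\end{lemma}

\begin{proof}
Part $(a)$ is immediate from (\ref{prod}). In $(b)$ the maps $P=m\xi$ and $Q=m'\xi'$ satisfy $P^2=Q^2=QP=0$, whence
\[
(1+P)(1+Q)(1-P)(1-Q)=(1+Q+PQ)(1-Q)=1+PQ. \qedhere
\]
\end{proof}

We need one half of \cite[Lemma 3]{UI}, and we include its proof in a form that avoids Jacobian matrices.

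\begin{lemma}\label{chein}
If $f\in M_n'$ and $1+f\p_1$ is an automorphism, then $f$ lies in $I=\sum_{1<s<t}[x_s,x_t]U$.
\end{lemma}

\begin{proof}
Choose $g$ with $g+f\p_1(g)=x_1$. Applying $\p_1$ gives $(1+\p_1(f))\p_1(g)=1$. As $\p_1(f)\in\Delta$, this forces $\p_1(f)=0$.

By (\ref{jac}), $[x_1,x_j]y_k\equiv[x_1,x_k]y_j$ modulo $I$ for $j,k>1$. Therefore $f\equiv\sum_{j>1}[x_1,x_j]a_j$ with $a_j\in K[y_1,y_j,y_{j+1},\ldots,y_n]$. Since $\p_1(I)=0$, we get $\sum_{j>1}y_ja_j=0$. Different summands have no monomial in common, so all $a_j$ vanish.
\end{proof}

\section{Tame automorphisms}

Condition (\ref{hyp}) is in force throughout this section.

\begin{lemma}\label{key}
If a constant derivation $\xi$ vanishes at $u,v,z\in V$, then the transvection $1+[u,v]\bar z a\,\xi$ is tame for every $a\in U$.
\end{lemma}

\begin{proof}
We may assume that $\xi\neq 0$. Put $H=V\cap\ker\xi$ and
\[
N=\{m\in M_n'\mid \xi(m)=0 \text{ and } 1+ma\,\xi \text{ is tame for all } a\in U\}.
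\]
By Lemma \ref{rules}$(a)$, $N$ is a subspace. We have to show that $[u,v]\bar z\in N$.

If $u,v,z$ do not span $H$, choose a basis of $V$ in which $\xi=\p_1$ and $u,v,z$ lie in the span of $x_3,\ldots,x_n$. For $k\geq 0$ and $q\in K[y_2,\ldots,y_n]$, Lemma \ref{rules}$(b)$ gives
\[
1+[u,v]\bar z\,y_1^kq\,\p_1=\bigl[\,1+[u,v]y_1^k\,\p_2,\ 1+[x_2,z]q\,\p_1\,\bigr],
\]
a commutator of two elementary automorphisms. Every $a\in U$ is a sum of products $y_1^kq$, so $[u,v]\bar z\in N$ by Lemma \ref{rules}$(a)$.

If $n\geq 5$, three vectors never span $H$, and we are done. If $n=4$, we have shown that the trilinear map $H^3\to M_n'/N$, $(u,v,z)\mapsto[u,v]\bar z+N$, vanishes on linearly dependent triples. It is therefore alternating, and the three terms of (\ref{jac}) are congruent modulo $N$. Hence $3[u,v]\bar z\in N$, and $3\neq 0$ in $K$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1]{UI}}]\label{t1}
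If a Chein automorphism of $M_n$ has lower degree $\geq 4$, then it is tame.
\end{theorem}

\begin{proof}
After renumbering the generators and multiplying on the right by a linear automorphism, we may take the automorphism to be $1+f\p_1$, where $f$ has no components of degree $<4$. By Lemma \ref{chein} and comparison of degrees, $f\in\sum_{1<s<t}[x_s,x_t]\Delta^2$. By Lemma \ref{rules}$(a)$ and symmetry, it is enough to treat $f=[x_2,x_3]a$ with $a\in\Delta^2$.

Write $a=by_1^2+\sum_{j>1}a_jy_j$ with $b,a_j\in U$. Then
\begin{equation}\label{split}
\begin{split}
a\p_1={}&by_1\cdot(y_1+y_4)(\p_1-\p_4)-by_1\cdot y_4\p_1\\
&+b(y_1+y_4)\cdot y_1\p_4+\sum_{j>1}a_j\cdot y_j\p_1 .
\end{split}
\end{equation}
Each summand has the form $c\cdot\bar z\,\xi$, where $c\in U$, $z\in V$, and $\xi$ is a constant derivation vanishing at $x_2$, $x_3$ and $z$. By Lemma \ref{rules}$(a)$, $1+[x_2,x_3]a\,\p_1$ is the product of the corresponding transvections $1+[x_2,x_3]\bar zc\,\xi$. They are tame by Lemma \ref{key}.
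\end{proof}

\begin{theorem}[{\cite[Theorem 2]{UI}}]\label{t2}
If an exponential automorphism of $M_n$ has lower degree $\geq 5$, then it is tame.
\end{theorem}

\begin{proof}
Let the automorphism be $1+m\e$. The components of $m$ of degrees $2$ and $3$ commute with all $x_i$ and can be dropped. Then $m$ is a sum of elements $[x_i,x_j]y_kb$ with $i\neq j$ and $b\in\Delta$. If $k\in\{i,j\}$, write $y_k=(y_k+y_l)-y_l$ with $l\neq i,j$. Thus $m$ is a sum of elements $[u,v]\bar zb$ with $b\in\Delta$ and $u,v,z\in V$ linearly independent. By Lemma \ref{rules}$(a)$ and a change of basis, we may take $m=[x_1,x_2]y_nb$.

The derivation $\xi=y_1\p_1+y_2\p_2$ vanishes at $[x_1,x_2]$ and at $m'=[x_3,x_n]b$. Hence Lemma \ref{rules} gives
\begin{align}
1+m'\xi&=(1+m'y_1\p_1)(1+m'y_2\p_2),\notag\\
1+m\xi&=\bigl[\,1+[x_1,x_2]\p_3,\ 1+m'\xi\,\bigr],\notag\\
1+m\e&=(1+m\xi)\prod_{i\geq 3}(1+my_i\p_i).\label{exp}
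\end{align}
Here $1+[x_1,x_2]\p_3$ is elementary, and the factors $1+m'y_i\p_i$ and $1+my_i\p_i$ are tame by Theorem \ref{t1}. So the three left-hand sides are tame.
\end{proof}

\section{Almost tame automorphisms}

Now let $n\geq 4$ and let $K$ be any field. Put $w_i=[x_i,x_n]$, so that $\p_j(w_i)=\delta_{ij}y_n$ for $i,j\leq 3$. For $f,g,h\in U$ consider the transvections
\[
B(h,f,g)=1+(w_1f+w_2g)h\,(g\p_1-f\p_2),\qquad A(h,g)=B(h,1,g).
\]
These are the automorphisms of Theorem 3 and Lemma 6 of \cite{UI}. We keep the plan of the proofs given there and shorten the calculations.

\begin{lemma}\label{A}
All $A(h,g)$ are almost tame.
\end{lemma}

\begin{proof}
Let $S$ be the set of those $g\in U$ for which $A(h,g)$ is almost tame for all $h$. It contains $K$, since for $g\in K$ the derivation $g\p_1-\p_2$ becomes $\p_1$ in another basis.

Let $\psi=1+[x_2,x_3]a\,\p_1$ and $g'=g+y_3a$, where $a\in U$. As $[x_2,x_3]y_n=w_2y_3-w_3y_2$, we have
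\[
\psi(w_1+w_2g)=w_1+w_2g'-w_3y_2a,\qquad (g\p_1-\p_2)\psi^{-1}=g'\p_1-\p_2 .
\]
Since $\psi$ is $U$-linear on $M_n'$, Lemma \ref{rules}$(a)$ yields
\begin{equation}\label{move1}
\psi A(h,g)\psi^{-1}=A(h,g')\,(1-w_3y_2ahg'\p_1)\,(1+w_3y_2ah\,\p_2).
\end{equation}
Thus $S+y_3U=S$.

Next let $\lambda$ be the elementary automorphism $x_3\mapsto x_3\pm x_j$, where $j\neq 3$, and let $g\mapsto g^\lambda$ be the substitution $y_3\mapsto y_3\pm y_j$. Then
\begin{equation}\label{move2}
\lambda A(h,g)\lambda^{-1}=A(h^\lambda,g^\lambda)\,\chi
\end{equation}
for a Chein automorphism $\chi$, because $\lambda A(h,g)\lambda^{-1}$ and $A(h^\lambda,g^\lambda)$ agree on all $x_i$ with $i\neq 3$. So $S$ is invariant under these substitutions, and $S+y_3U=S$ implies $S+(y_3+y_j)U=S$. Consequently $S\supseteq K+\Delta=U$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{UI}}]\label{t3}
All $B(h,f,g)$ are almost tame.
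\end{theorem}

\begin{proof}
Put $m_1=(w_1-w_3g)fh$ and $m_2=(w_2+w_3f)gh$. Their sum is $m_3=(w_1f+w_2g)h$. The derivation $\eta=g\p_1-f\p_2+\p_3$ vanishes at $m_1$ and $m_2$, and $\p_2(m_1)=\p_1(m_2)=\p_3(m_3)=0$. Repeated use of Lemma \ref{rules}$(a)$ gives
\begin{equation}\label{B}
\begin{split}
B(h,f,g)&=(1+m_1\eta)(1+m_2\eta)(1-m_3\p_3)\\
&=A_1\,(1-m_1f\p_2)\,A_2\,(1+m_2g\p_1)\,(1-m_3\p_3),
\end{split}
\end{equation}
where $A_1=1+m_1(g\p_1+\p_3)$ and $A_2=1+m_2(\p_3-f\p_2)$. Each of $A_1,A_2$ is covered by Lemma \ref{A} after a renumbering of $x_1,x_2,x_3$. The other three factors are Chein automorphisms.
\end{proof}

Exponential automorphisms of lower degree $4$ are shown to be almost tame in \cite[Corollary 2]{UI}. The formulas above give more.

\begin{corollary}
Under condition (\ref{hyp}), Theorem \ref{t2} holds with $4$ in place of $5$.
\end{corollary}

\begin{proof}
By Theorem \ref{t2} and the reduction in its proof, only $1+m\e$ with $m=[x_1,x_2]y_n=w_1y_2-w_2y_1$ has to be considered. By (\ref{exp}) and Theorem \ref{t1}, it is enough to show that
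\[
1+m(y_1\p_1+y_2\p_2)=B(-1,y_2,-y_1)
\]
is tame. In its factorization (\ref{B}) the last factor is elementary, and the second and fourth are tame by Theorem \ref{t1}. After suitable renumberings, $A_1$ and $A_2^{-1}$ both become $A(y_3,y_1)$.

Apply (\ref{move1}) with $a=1$, then (\ref{move2}) with $\lambda\colon x_3\mapsto x_3-x_1$, and then (\ref{move1}) with $a=-1$. This leads from $A(y_3,y_1)$ through $A(y_3,y_1+y_3)$ and $A(y_3-y_1,y_3)$ to the elementary automorphism $A(y_3-y_1,0)$. The conjugating automorphisms are elementary. The Chein factors in (\ref{move1}) have lower degree $\geq 4$ because $h\in\Delta$, and so does
\[
\chi=1+(w_1+w_2y_3)(y_3-y_1)y_3\,\p_3 .
\]
These factors are tame by Theorem \ref{t1}, and hence $A(y_3,y_1)$ is tame.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} S. Bachmuth, H. Mochizuki, $\mathrm{Aut}(F)\to\mathrm{Aut}(F/F'')$ is surjective for free group $F$ of rank $\geq 4$. Trans. Amer. Math. Soc. 292 (1985), no. 1, 81--101.

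\bibitem{Chein} O. Chein, IA automorphisms of free and free metabelian groups. Comm. Pure Appl. Math. 21 (1968), 605--629.

\bibitem{Cohn} P.M. Cohn, Subalgebras of free associative algebras. Proc. London Math. Soc. (3) 14 (1964), 618--632.

\bibitem{Dr} V. Drensky, Wild automorphisms of nilpotent-by-abelian Lie algebras. Manuscripta Math. 74 (1992), no. 2, 133--141.

\bibitem{Hi} P.J. Higgins, Lie rings satisfying the Engel condition. Proc. Cambridge Philos. Soc. 50 (1954), 8--15.

\bibitem{Jung} H.W.E. Jung, \"Uber ganze birationale Transformationen der Ebene. J. Reine Angew. Math. 184 (1942), 161--174.

\bibitem{Kulk} W. van der Kulk, On polynomial rings in two variables. Nieuw Arch. Wisk. (3) 1 (1953), 33--41.

\bibitem{Na} R. Nauryzbaev, On generators of the tame automorphism group of free metabelian Lie algebras. Comm. Algebra 43 (2015), no. 5, 1791--1801.

\bibitem{Rom} V.A. Roman'kov, The automorphism group of a free metabelian group. The Interconnection Problems of Abstract and Applied Algebra, Novosibirsk, 1985, 53--80 (in Russian).

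\bibitem{Su} A.A. Suslin, On the structure of the special linear group over polynomial rings. Math. USSR-Izv. 11 (1977), no. 2, 221--238.

\bibitem{UI} U. Umirbaev, Automorphisms of free metabelian Lie algebras, I. arXiv:2406.12884.

\bibitem{UII} U. Umirbaev, Automorphisms of free metabelian Lie algebras, II. arXiv:2610.21954.

\bibitem{UIII} U. Umirbaev, Wild automorphisms of free metabelian Lie and associative algebras. arXiv:2611.38290.

\end{thebibliography}

\end{document}
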